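\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Nonequational Free Products via Conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of M\"uller and Sklinos that $G*\F_\omega$ has a nonequational theory for every group $G$. The proof uses a new formula, built from a conjugacy condition. With this formula, a single comparison of word lengths replaces the analysis of the action on a Bass--Serre tree.
\end{abstract}

\section{Introduction}

Equationality, studied by Srour and by Pillay--Srour \cite{PS}, asks that the definable sets of a theory be built from families satisfying a descending chain condition, in the way constructible sets are built from varieties. It implies stability. Hrushovski and Srour \cite{HS} showed that the converse fails, by colouring the free pseudospace.

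The first examples from algebra are due to Sela. He proved that nonabelian free groups, and more generally nonelementary torsion-free hyperbolic groups, are stable \cite{SelaStable} and nonequational \cite{SelaEquational}. His proof of nonequationality depends on his structure theory for definable sets.

M\"uller and Sklinos \cite{MS} avoided that theory by working with automorphisms of $\F_\omega$, the free group of countably infinite rank, and extended the result to all groups $G*\F_\omega$. Most of their work goes into showing that a product of two basis elements cannot be written as $u^5v^4$ with $u,v$ noncommuting. For $\F_\omega$ they use the Kurosh subgroup theorem and a nonprimitivity result. For $G*\F_\omega$ they add a case analysis of fixed points and axes in the Bass--Serre tree. Martin-Pizarro and Ziegler \cite{MZ} later recast the model-theoretic part of this proof as a cycle of two types.

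Here we simplify the group-theoretic part by changing the formula. We prove:

\begin{thmIntro}[M\"uller--Sklinos]\label{thm:main}
For every group $G$, the theory of $G*\F_\omega$ is not $1$-equational, and hence not equational.
\end{thmIntro}

The proof rests on the following observation. If $x\in A$ and $y\in B$ are nontrivial, then $u=xy$ is the only element of $A*B$ that is conjugate to $u^{-1}xuy$. The reason is that $u$ occurs twice in $u^{-1}xuy$, so this word is too long to be conjugate to $u$ unless $u\in AB$. The argument has no case distinctions and does not depend on torsion in the factors. The only result we quote for Theorem~\ref{thm:main} is the textbook description of conjugacy in a free product.

Taking $G$ trivial covers all nonabelian free groups, since they are elementarily equivalent to $\F_\omega$ \cite{SelaVI,KM}. As in \cite{MS}, Sela's work on free products \cite{SelaProducts} gives a further consequence.

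\begin{thmIntro}[M\"uller--Sklinos]\label{thm:products}
If $G_1$ and $G_2$ are nontrivial groups, not both of order two, then the theory of $G_1*G_2$ is not equational.
\end{thmIntro}

The general strategy is taken from earlier work. Pairing a group equation with an inequation that fails on the diagonal of a sequence is Sela's idea \cite{SelaEquational}. The use of pairs of basis elements, and of copies written in disjoint letters, comes from \cite{MS}. The criterion of Section~\ref{sec:criterion} underlies the example in \cite{HS} and is developed in \cite[Section~2]{MZ}. The contribution of this note is the formula, the words that go with it in Section~\ref{sec:free}, and Lemma~\ref{lem:unique}.

\section{The Criterion}\label{sec:criterion}

In this section we recall the definitions and prove the criterion for nonequationality, in a form that needs only automorphism orbits.

\medskip\noindent
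{\bf Conventions:} Theories are complete and formulas have no parameters. An \emph{orbit} of a structure $M$ is an orbit of $\mathrm{Aut}(M)$ on $M^2$. A formula $\psi(x,y)$ therefore holds either on all of an orbit or nowhere on it.

\begin{definition}
A formula $\psi(x,y)$ is an \emph{equation} for a theory $T$ if, in every model of $T$, each family of instances $\psi(x,b)$ is equivalent to a finite subfamily. The theory is \emph{equational} if every formula $\varphi(x,y)$ is equivalent to a boolean combination of equations. It is \emph{$1$-equational} if this holds whenever $x$ is a single variable.
\end{definition}

\begin{definition}
For orbits $P$ and $Q$ of $M$, we write $P\to Q$ if there is a sequence $(a_i,b_i)_{i\geq1}$ in $M^2$ with
\[
(a_i,b_j)\in P\ \text{ for all } i\neq j,\qquad (a_i,b_i)\in Q\ \text{ for all } i.
\]
\end{definition}

\begin{proposition}\label{prop:criterion}
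Suppose that $P\to Q$ and $Q\to P$, and that some formula $\varphi(x,y)$ holds on $Q$ but not on $P$. Then the theory of $M$ is not $1$-equational.
\end{proposition}

\begin{proof}
Let $(a_i,b_i)_{i\geq1}$ witness $P\to Q$, and let $\psi$ be an equation that holds on $P$. Choose $n$ such that the instances $\psi(x,b_j)$ with $j<n$ imply all the instances $\psi(x,b_j)$. The element $a_n$ satisfies the former, so $\psi(a_n,b_n)$ holds. Thus $\psi$ holds on $Q$.

By symmetry, $P$ and $Q$ satisfy the same equations, and hence the same boolean combinations of equations. So $\varphi$ is not equivalent to such a combination.
\end{proof}

\section{Two Orbits in the Free Group}\label{sec:free}

Fix a group $G$ and a basis $\{e_0,e_1,e_2,\ldots\}$ of $\F_\omega$, and write $c=e_0$. Our structure is $\Gamma=G*\F_\omega$, but all computations in this section take place in $\F_\omega$. The formula is
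\[
\varphi(x,y):=\exists u\,\exists r\,\bigl(u^{-1}xuy=r^{-1}ur\ \wedge\ u\neq xy\bigr).
\]
For $i\geq1$, put
\[
a_i=e_i\,(e_ic)\,e_i^{-1},\qquad b_i=e_i\,(c^{-1}e_i^{-1}c)\,e_i^{-1}.
\]
Let $P$ be the orbit of $(e_1,e_2)$ in $\Gamma$, and let $Q$ be the orbit of $(a_1,b_2)$. Automorphisms of $\F_\omega$ extend to $\Gamma$ by the identity on $G$. In particular, any two distinct members of a basis of $\F_\omega$ form a pair in $P$.

\begin{lemma}\label{lem:cycle}
We have $Q\to P$ and $P\to Q$.
\end{lemma}

\begin{proof}
The Nielsen moves
\[
(e_i,\,c)\ \longmapsto\ (e_ic,\,c)\ \longmapsto\ (e_ic,\,(e_ic)^{-1}c),
\]
followed by conjugation by $e_i$, show that $(a_i,b_i)$ is a basis of $\langle c,e_i\rangle$. Hence $(a_i,b_i)\in P$. For $i\neq j$, a permutation of the basis with $(c,e_1,e_2)\mapsto(c,e_i,e_j)$ takes $(a_1,b_2)$ to $(a_i,b_j)$, so $(a_i,b_j)\in Q$. This proves $Q\to P$.

For the other arrow, let $(a_i',b_i')$ be the image of $(a_1,b_2)$ under a permutation of the basis with $(e_0,e_1,e_2)\mapsto(e_{3i},e_{3i+1},e_{3i+2})$. Then $(a_i',b_i')\in Q$. By the first paragraph, each of $a_i'$ and $b_i'$ belongs to some basis of $\langle e_{3i},e_{3i+1},e_{3i+2}\rangle$. These triples of letters are pairwise disjoint. So for $i\neq j$ the elements $a_i'$ and $b_j'$ are distinct members of one basis of $\F_\omega$, and $(a_i',b_j')\in P$.
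\end{proof}

\begin{lemma}\label{lem:holds}
The formula $\varphi$ holds on $Q$.
\end{lemma}

\begin{proof}
Take $r=ce_2^{-1}$ and $u=e_1r$. Then $b_2=r^{-1}c^{-1}r^2$, and
\[
u^{-1}a_1u\cdot b_2=r^{-1}(e_1c)\,r\cdot r^{-1}c^{-1}r^2=r^{-1}e_1r^2=r^{-1}ur.
\]
Moreover $u=e_1ce_2^{-1}$ and $a_1b_2=e_1^2ce_1^{-1}e_2c^{-1}e_2^{-1}ce_2^{-1}$ are different reduced words.
\end{proof}

\section{Nonequationality of Free Products}\label{sec:products}

It remains to show that $\varphi$ fails on $P$. We first recall how conjugacy works in a free product $A*B$.

Each $g\in A*B$ has a unique \emph{normal form} $g_1\cdots g_n$, whose \emph{letters} $g_k$ are nontrivial elements taken alternately from $A$ and from $B$. We write $|g|=n$. The element $g$ is \emph{cyclically reduced} if $n\leq1$ or if $g_1$ and $g_n$ lie in different factors.

\begin{fact}[{\cite[Chapter IV, Theorem 1.4]{LS}}]\label{fact:conjugacy}
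Conjugate cyclically reduced elements of $A*B$ have the same length. If this length is at least $2$, their normal forms are cyclic permutations of each other.
\end{fact}

An element $g$ that is not cyclically reduced has the shorter conjugate $g_1^{-1}gg_1$. Fact~\ref{fact:conjugacy} therefore gives:
\begin{itemize}
\item[$(*)$] if $w$ is cyclically reduced and $|w|\geq2$, then every conjugate of $w$ of length at most $|w|$ is a cyclic permutation of $w$.
\end{itemize}

\begin{lemma}\label{lem:unique}
Let $x\in A$ and $y\in B$ be nontrivial. If $u\in A*B$ is conjugate to $u^{-1}xuy$, then $u=xy$.
\end{lemma}

\begin{proof}
Write $u=avb$, where $a\in A$ and $b\in B$ may be trivial, and $v$ either is trivial or has a normal form beginning in $B$ and ending in $A$. Then $u$ is conjugate to
\[
w:=b\,(u^{-1}xuy)\,b^{-1}=v^{-1}\cdot(a^{-1}xa)\cdot v\cdot(byb^{-1}).
\]
The two bracketed elements on the right are nontrivial and lie in $A$ and $B$ respectively. So the right-hand side is a normal form beginning in $A$ and ending in $B$. Thus $w$ is cyclically reduced, and
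\[
|u|\leq|v|+2\leq2|v|+2=|w|.
\]
By $(*)$, $u$ is a cyclic permutation of $w$. In particular $|u|=|w|$, which forces $v=1$. Comparing the letters of $u=ab$ with those of $w$ gives $a=a^{-1}xa$ and $b=byb^{-1}$. Hence $a=x$ and $b=y$.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Gamma=A*B$ with $A=\langle e_1\rangle$ and $B=G*\langle e_k : k\neq1\rangle$. Lemma~\ref{lem:unique} shows that $\varphi(e_1,e_2)$ is false in $\Gamma$, so $\varphi$ fails on $P$. It holds on $Q$ by Lemma~\ref{lem:holds}, and $P\to Q\to P$ by Lemma~\ref{lem:cycle}. Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Sela \cite[Theorem 7.2]{SelaProducts} proved that if $G_1$ and $G_2$ are nontrivial and not both of order two, then $G_1*G_2$ is elementarily equivalent to $G_1*G_2*\F$ for every free group $\F$. Take $\F=\F_\omega$ and apply Theorem~\ref{thm:main} with $G=G_1*G_2$.
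\end{proof}

\end{document}
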